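\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\begin{document}

\title[Reflection theorem for $p$-morphisms]{A short proof of the reflection theorem for $p$-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koskela, Pankka and Zhang that a Jordan curve bounding a $(2-p)$-subhyperbolic domain admits a $p$-reflection.
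\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ahlfors \cite{A} showed that the two sides of a Jordan curve $\Gamma\subset\widehat\C$ can be interchanged by a quasiconformal map fixing $\Gamma$ pointwise if and only if $\Gamma$ is a quasicircle. Koskela, Pankka and Zhang \cite{KPZ} found the corresponding theorem for exponents other than $2$. Here we prove their theorem by writing down the reflection in conformal coordinates.

The geometric hypothesis goes back to Gehring and Martio \cite{GM}. For $0<\alpha<1$, a domain $U$ is \emph{$\alpha$-subhyperbolic with constant $C_0$} if
\begin{equation}\label{eq:sub}
d_\alpha(w_1,w_2):=\inf_\gamma\int_\gamma \dist(w,\partial U)^{\alpha-1}\,|dw|\le C_0|w_1-w_2|^\alpha
\end{equation}
for all $w_1,w_2\in U$, where $\gamma$ runs through the rectifiable curves from $w_1$ to $w_2$ in $U$. Following \cite{KPZ}, we call a $W^{1,1}$-homeomorphism $f$ between domains of $\widehat\C$ a \emph{$p$-morphism} if, for some constant $K$,
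\begin{equation}\label{eq:pm}
|Df|^p\le K|J_f|\quad\text{almost everywhere.}
\end{equation}
Let $\Omega$ and $\tO$ be the components of $\widehat\C\setminus\Gamma$. A \emph{$p$-reflection from $\tO$ to $\Omega$} is a homeomorphism of $\widehat\C$ which fixes each point of $\Gamma$ and restricts to a $p$-morphism of $\tO$ onto $\Omega$. The sphere carries the chordal metric.

\begin{thm}[Koskela--Pankka--Zhang]\label{thm:main}
Let $1<p<2$ and suppose that the Jordan domain $\tO$ is $(2-p)$-subhyperbolic with constant $C_0$. Then there is, quantitatively, a $p$-reflection $f$ from $\tO$ to $\Omega$, and $f$ is locally bilipschitz in $\widehat\C\setminus\Gamma$.
\end{thm}

The dependence of the constants is as follows. In the normalization of \cite{KPZ}, the domain $\tO$ is bounded in $\C$ and \eqref{eq:sub} and \eqref{eq:pm} are read in the Euclidean metric. Then $K=K(p,C_0)$. In the chordal metric $K$ depends also on the inradius of $\Omega$, which cannot be avoided (Remark~\ref{rem:constants}). We obtain the reverse inequality $|J_f|\le K'|Df|^p$ of \cite{KPZ} as well, in the chordal metric and with $K'$ depending in addition on $\diam\Gamma$.

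We also include a proof of the resulting characterization.

\begin{thm}[Koskela--Pankka--Zhang]\label{thm:char}
Let $1<p<2$ and $q=p/(p-1)$. For every Jordan curve $\Gamma\subset\widehat\C$, the following are equivalent:
\begin{enumerate}
\item there is a $p$-reflection from $\tO$ to $\Omega$;
\item $\tO$ is $(2-p)$-subhyperbolic;
\item there is a $q$-reflection from $\Omega$ to $\tO$.
\end{enumerate}
\end{thm}

\subsection*{Idea of the proof}
As in the case $p=2$, we uniformize both sides of $\Gamma$ and extend the boundary correspondence to the upper half-plane. In place of the Beurling--Ahlfors extension \cite{BA} we use a map of the form
\begin{equation}\label{eq:idea}
X(s,y)+iy\ \longmapsto\ s+iY(s,y).
\end{equation}
This is a horizontal reparametrization followed by a vertical one, so it is injective as soon as $X$ increases with $s$ and $Y$ increases with $y$. If $\partial_yX$ and $\partial_sY$ are bounded, its singular values are comparable to $1/\partial_sX$ and $\partial_yY$. These two derivatives can be prescribed separately. We make the singular values of the reflection comparable to
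\[
\ep^{-1-\eta}\quad\text{and}\quad \ep^{\beta-1}.
\]
Here $\ep$ is essentially the distance from a point of $\tO$ to $\Gamma$, divided by its distance to the end point of a nearby hyperbolic ray. Subhyperbolicity allows an exponent $\beta<2-p$, and an area estimate allows any $\eta>0$. The choice $(p-1)\eta=2-p-\beta$ gives \eqref{eq:pm}.

\subsection*{Comparison to earlier work}
The only earlier proof known to us is that of \cite{KPZ}. It reflects a Whitney partition along hyperbolic rays, refines the image, and builds a matching refinement in $\tO$ from two systems of edge partitions. The image cells are then replaced by Lipschitz cells, and boundary maps are extended cell by cell.

We keep the analytic ideas of that proof. These are the matching of rays by subhyperbolic length \cite[Section 5]{KPZ}, the area count \cite[Section 7]{KPZ}, and the use of a self-improved exponent to allot widths by a power law, with linear interpolation between levels \cite[Section 8]{KPZ}. What is new is to carry them out through the single formula \eqref{eq:idea}, with $Y$ given by an infimum and $X$ by an integral. No cells have to be refined, matched, reshaped or filled in. The affine interpolation of dyadic approximations that we use for $X$ also appears, in a different extension problem, in the work of Koskela, Li, Zhou and Zhu \cite[Proposition 3.1]{KLZZ}.

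The preliminary lemmas are versions of known results, which we credit below and prove in full. Apart from elementary real analysis, the proof of Theorem~\ref{thm:main} relies only on the classical theorems of Riemann, Carath\'eodory, Koebe and Janiszewski; see \cite[Chapters 1 and 2]{P}. It also gives a reflection when $\tO$ is merely quasiconvex, a case raised in \cite{KPZ}; see Remark~\ref{rem:p=1}.

\section*{Notation and terminology}

We write $a\ls b$ if $a\le Cb$, and $a\sim b$ if $a\ls b\ls a$. The open upper half-plane is $\bH$, and $\overline\bH=\bH\cup\R$. Throughout, $\alpha=2-p$. Until Section~\ref{sec:final}, the curve $\Gamma$ lies in $\C$, its bounded side is $\tO$, and distances and derivatives are Euclidean unless we say otherwise.

Let $\Psi\colon\D\to\tO$ and $\Phi\colon\widehat\C\setminus\overline\D\to\Omega$ be conformal maps with $\Phi(\infty)=\infty$, extended homeomorphically to the closures. For $z\in\overline\bH$ put
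\[
\psi(z)=\Psi(e^{\pi i z/4}),\qquad \varphi(z)=\Phi(e^{\pi i\bar z/4}).
\]
Both maps have period $8$ and are injective on sets of diameter less than $8$. They send vertical lines to hyperbolic rays. The map $\varphi$ is antiholomorphic, and $|\varphi'|$ denotes the norm of its differential. We fix an increasing homeomorphism $h\colon\R\to\R$ with
\[
\psi(h(s))=\varphi(s),\qquad h(s+8)=h(s)+8.
\]
For $g\in\{\psi,\varphi\}$ and $z\in\bH$ we set $\delta_g(z)=|g'(z)|\im z$.

\section{Preliminaries}

\subsection{Conformal geometry}\label{sec:conf}
In this subsection $\Gamma$ is arbitrary, $g\in\{\psi,\varphi\}$, and the constants are absolute. Let $z$ and $z'$ lie in the strip $0<\im z\le2$. Since $g$ is injective on $B(z,\im z)$, Koebe's distortion theorem gives
\begin{equation}\label{eq:grad}
|\nabla\log\delta_g(z)|\ls 1/\im z.
\end{equation}
Hence, if $|z-z'|\ls\im z\sim\im z'$, then
\begin{equation}\label{eq:koebe}
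\delta_g(z')\sim\delta_g(z)\quad\text{and}\quad |g(z')-g(z)|\ls\delta_g(z).
\end{equation}
The one-quarter theorem and the Schwarz lemma give
\begin{gather}
g(B(z,r))\supset B\bigl(g(z),r|g'(z)|/4\bigr)\quad\text{for }0<r\le\im z,\label{eq:quarter}\\
\delta_\psi(z)\sim\dist(\psi(z),\Gamma).\label{eq:dist}
\end{gather}

The next lemma is the length--area estimate behind the Gehring--Hayman theorem \cite{GH}. For $x\in\R$, let $S(x,r)=\{z\in\overline\bH:|z-x|=r\}$.

\begin{lem}\label{lem:annulus}
Let $x\in\R$, $0<y\le2$ and $\delta=\delta_g(x+iy)$.
\begin{enumerate}[(a)]
\item There is $r\in[y/2,3y/4]$ such that $|g(z)-g(x+iy)|\ls\delta$ for all $z\in S(x,r)$.
\item If a curve $\gamma\subset\overline\bH$ meets $S(x,y/2)$ and $S(x,y)$, then $\diam g(\gamma)\gs\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $0<a<b$ and that, for each $r\in[y/2,3y/4]$, the arc $g(S(x,r))$ meets both $\overline B(w_0,a)$ and $\C\setminus B(w_0,b)$. Let $\rho(w)=|w-w_0|^{-1}$ for $a<|w-w_0|<b$, and $\rho=0$ elsewhere. By the Cauchy--Schwarz inequality,
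\[
\log^2(b/a)\le\pi y\int_{S(x,r)}\rho(g)^2|g'|^2\,|dz|.
\]
Integrating in $r$ and using $\int_\C\rho^2=2\pi\log(b/a)$, we get $b\le e^{8\pi^2}a$.

For (a), take $w_0=g(x+iy)$. By \eqref{eq:koebe}, all the points $g(x+ir)$ lie in a disk $\overline B(w_0,a)$ with $a\ls\delta$. Thus one of the arcs stays in $B(w_0,2e^{8\pi^2}a)$.

For (b), take $w_0=g(z_0)$ with $z_0\in\gamma\cap S(x,y)$, and $a=\diam g(\gamma)$. Each of the semicircles meets $\gamma$. Since $z_0\notin B(x+ir,y/4)$, we also have $|g(x+ir)-w_0|\gs\delta$ by \eqref{eq:quarter} and \eqref{eq:koebe}. Hence $\delta\ls a$.
\end{proof}

\subsection{Subhyperbolic domains}

\begin{convention}
From here to the end of Section~\ref{sec:proof}, the domain $\tO$ satisfies \eqref{eq:sub}, and all constants depend only on $p$ and $C_0$.
\end{convention}

Condition \eqref{eq:sub} improves to a smaller exponent, as shown by Shvartsman \cite{S}, and it holds along hyperbolic rays, as shown by Koskela, Rajala and Zhang \cite{KRZ}. We prove the combination that we need, starting from a fact about sequences.

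\begin{lem}\label{lem:seq}
Let $M\ge2$, and choose $\theta\in(0,1)$ so close to $1$ that $\lambda:=2^{1-\theta}(1-1/M)^\theta<1$. Let $a_0,a_1,\dots$ be positive numbers with $\sum_{k\in I}a_k\le M\max_{k\in I}a_k$ for every finite interval $I$ of indices. Then, for every such interval,
\[
\sum_{k\in I}a_k^\theta\le\frac1{1-\lambda}\Bigl(\sum_{k\in I}a_k\Bigr)^\theta.
\]
\end{lem}

\begin{proof}
We use induction on the size of $I$. Let $A=\sum_{k\in I}a_k$. Removing a largest term leaves two intervals, possibly empty, with sums $A_1+A_2\le(1-1/M)A$. By concavity, $A_1^\theta+A_2^\theta\le\lambda A^\theta$. Hence $\sum_{k\in I}a_k^\theta\le A^\theta+\frac{\lambda}{1-\lambda}A^\theta$.
\end{proof}

\begin{lem}\label{lem:ray}
There is $\beta=\beta(p,C_0)\in(0,\alpha)$ such that the function
\[
L(s,y)=\Bigl(\int_0^y\delta_\psi(h(s)+iv)^\beta\,\frac{dv}v\Bigr)^{1/\beta},\qquad s\in\R,\ 0<y\le1,
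\]
has the following properties:
\begin{enumerate}[(a)]
\item $L(s,y)\ls|\varphi(s)-\psi(z)|$ for all $z\in S(h(s),y)$;
\item $L(s,y)\sim|\varphi(s)-\psi(x+iy)|$ for all $x\in[h(s)-y,h(s)+y]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z_k=h(s)+i2^{-k}y$, $\delta_k=\delta_\psi(z_k)$ and $S_k=S(h(s),2^{-k}y)$. We claim that
\begin{equation}\label{eq:chain}
\sum_{k=m}^n\delta_k^\alpha\ls|\psi(z)-\psi(z_{n+1})|^\alpha\qquad\text{for }0\le m\le n\text{ and }z\in S_m.
\end{equation}
By continuity we may assume that $z\in\bH$. A rectifiable curve in $\tO$ from $\psi(z_{n+1})$ to $\psi(z)$ contains non-overlapping subcurves $\psi(\gamma_k)$, $m\le k\le n$, where $\gamma_k$ joins $S_{k+1}$ to $S_k$ in the half-annulus between them. Let $\ell_k$ be the length of $\psi(\gamma_k)$. For each $\zeta\in\gamma_k$ we have $\diam\gamma_k\ge\frac12\im\zeta$, so $\gamma_k$ leaves $B(\zeta,\frac14\im\zeta)$. Thus $\dist(\psi(\zeta),\Gamma)\ls\ell_k$ by \eqref{eq:quarter} and \eqref{eq:dist}. Together with Lemma~\ref{lem:annulus}(b), this gives
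\[
\int_{\psi(\gamma_k)}\dist(w,\Gamma)^{\alpha-1}\,|dw|\gs\ell_k^\alpha\gs\delta_k^\alpha.
\]
Summing over $k$ and using \eqref{eq:sub}, we obtain \eqref{eq:chain}.

Let $A=\sum_{k=m}^n\delta_k^\alpha$ and $\mu=\max_{m\le k\le n}\delta_k$. By \eqref{eq:chain} with $z=z_m$ and by \eqref{eq:koebe},
\[
A\ls\Bigl(\sum_{k=m}^n\delta_k\Bigr)^\alpha\le(\mu^{1-\alpha}A)^\alpha,
\]
that is, $A\ls\mu^\alpha$. So Lemma~\ref{lem:seq} applies to $a_k=\delta_k^\alpha$ with $M=M(p,C_0)$, and we set $\beta=\theta\alpha$. For $z\in S_0$, that lemma and \eqref{eq:chain} with $m=0$ and $n\to\infty$ give
\[
|\varphi(s)-\psi(z_0)|\ls\sum_{k\ge0}\delta_k\le\Bigl(\sum_{k\ge0}\delta_k^\beta\Bigr)^{1/\beta}\ls\Bigl(\sum_{k\ge0}\delta_k^\alpha\Bigr)^{1/\alpha}\ls|\varphi(s)-\psi(z)|.
\]
The middle term is comparable to $L(s,y)$ by \eqref{eq:koebe}. This proves (a), and (b) for $x=h(s)$. For the other $x$, the points $\psi(x+iy)$ and $\psi(z_0)$ are at distance $\ls\delta_0$ from each other and $\gs\delta_0$ from $\Gamma$. Hence their distances to $\varphi(s)\in\Gamma$ are comparable.
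\end{proof}

\subsection{John domains}
The domain $\Omega$ is a John domain; see \cite{NV}. We need this only in the following analytic form, for which compare \cite[Theorem 5.2]{P}. Set
\[
\Lambda(s,t)=\Bigl(\int_0^t\delta_\varphi(s+iv)^2\,\frac{dv}v\Bigr)^{1/2},\qquad s\in\R,\ 0<t\le1.
\]

\begin{lem}\label{lem:john}
Let $s\in\R$, $0<t\le1$ and $H=\{z\in\overline\bH:|z-s|\le t\}$. Then
\[
\diam\varphi(H)\ls\delta_\varphi(s+it)\sim\Lambda(s,t).
\]
\end{lem}

\begin{proof}
Let $\delta=\delta_\varphi(s+it)$. Lemma~\ref{lem:annulus}(a) gives $r\in[t,3t/2]$ for which the crosscut $\sigma=\varphi(S(s,r))$ has diameter $\ls\delta$. Join the end points of $\sigma$ to points $w_1,w_2\in\tO$ by pieces of hyperbolic rays of diameter at most $\delta$. Then join $w_1$ to $w_2$ by a curve which is nearly extremal in \eqref{eq:sub}. Its length $\ell$ satisfies $\ell(\ell+\delta)^{\alpha-1}\ls\delta^\alpha$, so $\ell\ls\delta$. We obtain a curve $\gamma\subset\tO\cup\Gamma$ joining the end points of $\sigma$, and $\sigma\cup\gamma$ lies in a closed disk $B$ of radius $\ls\delta$.

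Janiszewski's theorem says that if two closed sets in $\widehat\C$ have connected intersection and neither separates two given points, then their union does not separate these points. We apply it to $\tO\cup\Gamma$ and $\sigma\cup\gamma$, whose intersection is $\gamma$. It shows that every point of $\Omega\setminus B$ can be joined to $\infty$ in $\Omega\setminus\sigma$. No point of $\varphi(\bH\cap B(s,r))$ can be so joined. Hence $\varphi(H)\subset B$.

By \eqref{eq:koebe} we have $\Lambda(s,t)\gs\delta$. By \eqref{eq:koebe} again, $\Lambda(s,t)^2=\int_0^t|\varphi'(s+iv)|^2v\,dv$ is comparable to the area of the image of the sector
\[
\{s+ve^{i\tau}:0<v<t,\ \pi/4<\tau<3\pi/4\}\subset H.
\]
This area is $\ls\delta^2$.
\end{proof}

Since $\partial_t\log\Lambda=\delta_\varphi(s+it)^2/(2t\Lambda^2)$, the lemma gives
\begin{equation}\label{eq:dLambda}
\partial_t\log\Lambda(s,t)\sim1/t.
\end{equation}
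In particular, there is $\kappa=\kappa(p,C_0)>0$ such that
\begin{equation}\label{eq:power}
\Lambda(s,t')\le(t'/t)^\kappa\Lambda(s,t)\qquad\text{for }0<t'\le t\le1.
\end{equation}

\section{Construction of a $p$-reflection: the normalized statement}

Theorem~\ref{thm:main} will follow from the next statement by a change of scale and of metric.

\begin{thm}\label{thm:norm}
Suppose that $\diam\Gamma=1$ and that $0$ is a point of $\tO$ at maximal distance from $\Gamma$. Then there is a homeomorphism $f\colon\tO\cup\Gamma\to\Omega\cup\Gamma$ which fixes each point of $\Gamma$, is locally bilipschitz in $\tO$ in the chordal metric, and satisfies
\begin{equation}\label{eq:goal}
|Df|^p\sim|f|^{2p-4}|J_f|\qquad\text{almost everywhere in }\tO.
\end{equation}
\end{thm}

We assume this normalization until the end of Section~\ref{sec:proof}, and take $\Psi(0)=0$. Since $d_\alpha(w_1,w_2)\ge\dist(0,\Gamma)^{\alpha-1}|w_1-w_2|$, letting $|w_1-w_2|\to1$ in \eqref{eq:sub} shows that
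\begin{equation}\label{eq:inradius}
\dist(0,\Gamma)\gs1.
\end{equation}
Thus $|w|\sim1$ on $\Gamma$. Koebe's theorems for $\Psi$ and for $\zeta\mapsto1/\Phi(1/\zeta)$ now give
\begin{equation}\label{eq:far}
\begin{aligned}
|\varphi(z)|&\sim e^{\pi\im z/4}&&\text{for all }z\in\overline\bH,\\
|\varphi'(z)|\sim|\psi'(z)|^{-1}&\sim e^{\pi\im z/4}&&\text{for }\im z\gs1.
\end{aligned}
\end{equation}

The construction has three steps. In Step 1 we match the two rays that end at a point of $\Gamma$. In Steps 2 and 3 we derive from this matching the functions $Y$ and $X$ of \eqref{eq:idea}.

\section{Step 1: Matching of hyperbolic rays}

For $s\in\R$ and $0<y\le1$, let
\[
\ep(s,y)=\frac{\delta_\psi(h(s)+iy)}{L(s,y)}.
\]
By Lemma~\ref{lem:ray}(b) and \eqref{eq:dist}, we have $\ep\ls1$ and $L\ls1$. Hence \eqref{eq:far} and Lemma~\ref{lem:john} give $L(s,1)\sim1\sim\Lambda(s,1)$. Fix $c_0=c_0(p,C_0)>0$ with $c_0L(s,1)\le\Lambda(s,1)$ for all $s$, and define $T(s,y)\in(0,1]$ by
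\[
\Lambda(s,T(s,y))=c_0L(s,y).
\]
The map $\psi(h(s)+iy)\mapsto\varphi(s+iT(s,y))$ is a variant of the stable reflection of \cite{KPZ}.

The functions $L$, $\ep$ and $T$ are Borel and have period $8$ in $s$. When we omit their arguments, they are evaluated at $(s,y)$. The function $T(s,\cdot)$ is continuously differentiable and increasing, and it tends to $0$ with $y$. By Lemma~\ref{lem:john} and \eqref{eq:power},
\begin{equation}\label{eq:match}
\delta_\varphi(s+iT)\sim L,\qquad T(s,1)\sim1\sim\ep(s,1).
\end{equation}
Differentiating the definitions and using \eqref{eq:dLambda}, we get
\begin{equation}\label{eq:dT}
\partial_y\log L=\frac{\ep^\beta}{\beta y},\qquad \partial_yT\sim\frac{\ep^\beta T}{y}.
\end{equation}
By \eqref{eq:dT} and \eqref{eq:grad}, the logarithms of $L$, $\ep$ and $T$ have $y$-derivatives of size $\ls1/y$. So these three functions change by a bounded factor on each interval $[y/2,y]$, and they are bounded away from $0$ and $\infty$ on each strip $\R\times[y_0,1]$ with $y_0>0$.

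The following Harnack inequality controls them in the other variable.

\begin{lem}\label{lem:harnack}
There is $c_1=c_1(p,C_0)\in(0,1)$ with the following property. If $|s'-s|\le c_1T(s,y)$ and $y/2\le y'\le y\le1$, then $|h(s')-h(s)|<y/2$, and each of $L$, $\ep$ and $T$ takes comparable values at $(s,y)$ and $(s',y')$.
\end{lem}

\begin{proof}
By the preceding observation we may take $y'=y$. Lemma~\ref{lem:john} and \eqref{eq:power} give
\begin{equation}\label{eq:close}
|\varphi(s')-\varphi(s)|\ls\Lambda(s,c_1T)\ls c_1^\kappa L\qquad\text{for }|s'-s|\le c_1T,
\end{equation}
with constants independent of $c_1$. On the other hand, if $|h(s')-h(s)|=y/2$, then $|\varphi(s')-\varphi(s)|\gs L(s,y/2)\sim L$ by Lemma~\ref{lem:ray}(a). For small $c_1$ this contradicts \eqref{eq:close}, and the first claim follows from the continuity of $h$.

Let $w=\psi(h(s)+iy)$. For small $c_1$, Lemma~\ref{lem:ray}(b) and \eqref{eq:close} give
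\[
L(s',y)\sim|\varphi(s')-w|\sim|\varphi(s)-w|\sim L.
\]
Hence $\ep(s',y)\sim\ep$ by \eqref{eq:koebe}. Finally,
\[
\Lambda(s',T)\sim\delta_\varphi(s'+iT)\sim\delta_\varphi(s+iT)\sim L\sim L(s',y)\sim\Lambda(s',T(s',y)),
\]
and so $T(s',y)\sim T$ by \eqref{eq:power}.
\end{proof}

\section{Step 2: The vertical coordinate $Y$}

We make $T$ Lipschitz in $s$ by McShane's formula \cite{M}:
\[
Y(s,y)=\inf_{s'\in\R}\Bigl(T(s',y)+\frac{|s'-s|}{c_1}\Bigr).
\]
By Lemma~\ref{lem:harnack}, this preserves both the size of $T$ and its rate of growth.

\begin{prop}\label{prop:Y}
The function $Y$ is locally Lipschitz on $\R\times(0,1]$ and has period $8$ in $s$. It satisfies $T\ls Y\le T$ and, almost everywhere,
\[
|\partial_sY|\le\frac1{c_1},\qquad\partial_yY\sim\frac{\ep^\beta T}{y}.
\]
\end{prop}

\begin{proof}
By its definition, $Y(\cdot,y)$ is periodic and $c_1^{-1}$-Lipschitz, and $Y\le T$. Fix $(s,y)$ and let $y/2\le y'<y$. Both $Y(s,y)$ and $Y(s,y')$ are at most $T=T(s,y)$. So both infima may be taken over the same interval $|s'-s|\le c_1T$. For all $s'$ in this interval, Lemma~\ref{lem:harnack} and \eqref{eq:dT} give
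\[
T(s',y)\sim T,\qquad T(s',y)-T(s',y')\sim(y-y')\frac{\ep^\beta T}{y}.
\]
The right-hand sides do not depend on $s'$. Taking infima, we get $Y(s,y)\gs T$ and $Y(s,y)-Y(s,y')\sim(y-y')\ep^\beta T/y$.
\end{proof}

\section{Step 3: The horizontal coordinate $X$}

Let $\eta=(\alpha-\beta)/(p-1)$. In this section we use only that $\eta>0$.

\begin{prop}\label{prop:X}
There is a locally Lipschitz function $X\colon\R\times(0,1]\to\R$ such that $X(s+8,y)=X(s,y)+8$, $|X(s,y)-h(s)|\le y$ and, almost everywhere,
\[
\partial_sX\sim\frac{\ep^\eta y}{T},\qquad|\partial_yX|\le3.
\]
\end{prop}

The main point is that the prescribed derivative has the right total mass.

\begin{lem}\label{lem:mass}
Let $x\in\R$, $0<y\le1$ and $I=h^{-1}([x,x+y])$. Then
\[
\int_I\frac{\ep(s,y)^\eta}{T(s,y)}\,ds\sim1.
\]
\end{lem}

\begin{proof}
Let $w_0=\psi(x+iy)$ and $\delta=\dist(w_0,\Gamma)$. For $s\in I$, we have $L\sim|\varphi(s)-w_0|$ by Lemma~\ref{lem:ray}(b), and $\ep\sim\delta/L$ by \eqref{eq:koebe} and \eqref{eq:dist}.

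For the lower bound, take $r$ from Lemma~\ref{lem:annulus}(a) with $g=\psi$, and let $s_0=h^{-1}(x+r)$. Then $|\varphi(s_0)-w_0|\ls\delta$, so $\ep(s_0,y)\sim1$. Since $r\ge y/2$, Lemma~\ref{lem:harnack} shows that the interval $[s_0-c_1T(s_0,y),s_0]$ lies in $I$, and that the integrand is comparable to $1/T(s_0,y)$ on it.

For the upper bound, let $E=\{s+iv:s\in I,\ T/2<v<T\}$. For $z=s+iv\in E$, it follows from \eqref{eq:match}, \eqref{eq:koebe} and Lemma~\ref{lem:john} that $|\varphi'(z)|\sim L/T$ and
\[
\delta\le|\varphi(z)-w_0|\le|\varphi(z)-\varphi(s)|+|\varphi(s)-w_0|\ls L.
\]
As $I$ is shorter than a period, $\varphi$ is injective on $E$. Therefore
\[
\int_I\frac{\ep^\eta}{T}\,ds\sim\int_E\frac{\delta^\eta|\varphi'|^2}{L^{2+\eta}}\,dA\ls\int_{|w-w_0|\ge\delta}\frac{\delta^\eta\,dA(w)}{|w-w_0|^{2+\eta}}=\frac{2\pi}\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:X}]
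First let $y=2^{-n}$ with $n\ge0$. On each interval $[a,b]=h^{-1}([jy,(j+1)y])$, $j\in\Z$, set
\[
X(s,y)=jy+y\,\Bigl(\int_a^b\frac{\ep(u,y)^\eta}{T(u,y)}\,du\Bigr)^{-1}\int_a^s\frac{\ep(u,y)^\eta}{T(u,y)}\,du.
\]
Then $X(\cdot,y)$ and $h$ map $[a,b]$ onto the same interval, so $|X-h|\le y$. By Lemma~\ref{lem:mass}, $\partial_sX\sim\ep^\eta y/T$. Since $8\in y\Z$, we also have $X(s+8,y)=X(s,y)+8$.

Now let $X(s,\cdot)$ be affine on each interval $[2^{-n-1},2^{-n}]$. These three properties persist, because $\ep^\eta y/T$ changes by a bounded factor on such an interval. Moreover, $|\partial_yX|\le(2^{-n}+2^{-n-1})/2^{-n-1}=3$ there.
\end{proof}

\section{Proof of Theorem~\ref{thm:norm}}\label{sec:proof}

\subsection{The homeomorphism}
Set $X(s,0)=h(s)$ and $Y(s,0)=0$. For $y>1$, set $X(s,y)=X(s,1)$ and $Y(s,y)=Y(s,1)+y-1$. Define maps of $\overline\bH$ by
\[
\widetilde P(s+iy)=X(s,y)+iy,\qquad P(s+iy)=s+iY(s,y).
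\]
Both are continuous up to $\R$. Indeed, $|X-h|\le y$, and the functions $Y(\cdot,y)$ are uniformly Lipschitz and tend to $0$ pointwise as $y\to0$.

The map $\widetilde P$ is an increasing bijection of each horizontal line, and $P$ is an increasing bijection of each vertical half-line. Both move points a bounded distance, so they are proper, and hence they are homeomorphisms of $\overline\bH$. They commute with $z\mapsto z+8$. They are bilipschitz on each half-plane $y\ge y_0>0$, since there $X$ and $Y$ are Lipschitz and $\partial_sX$ and $\partial_yY$ are bounded away from $0$.

Let $F=P\circ\widetilde P^{-1}$; this is the map \eqref{eq:idea}. The formulas
\[
f(\psi(z))=\varphi(F(z)),\qquad f(0)=\infty
\]
define a homeomorphism $f\colon\tO\cup\Gamma\to\Omega\cup\Gamma$, which is locally bilipschitz in $\tO\setminus\{0\}$. It fixes each point of $\Gamma$, because $F(h(s))=s$.

\subsection{The distortion}
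For almost every $(s,y)$, the differential of $F$ at $\widetilde P(s+iy)$ is
\[
DF=\begin{pmatrix}1&0\\ \partial_sY&1\end{pmatrix}
\begin{pmatrix}1/\partial_sX&0\\0&\partial_yY\end{pmatrix}
\begin{pmatrix}1&-\partial_yX\\0&1\end{pmatrix}.
\]
The outer factors and their inverses are bounded, by Propositions~\ref{prop:Y} and~\ref{prop:X}. So the singular values of $Df$ at $\psi(X+iy)$ are comparable to
\[
\frac{m}{\partial_sX}\quad\text{and}\quad m\,\partial_yY,\qquad\text{where }m=\frac{|\varphi'(s+iY)|}{|\psi'(X+iy)|}.
\]

Suppose that $y<1$. Since $Y\sim T$ and $|X-h|\le y$, it follows from \eqref{eq:koebe} and \eqref{eq:match} that $|\varphi'(s+iY)|\sim L/T$ and $|\psi'(X+iy)|\sim\ep L/y$. Thus $m\sim y/(\ep T)$, and by the two propositions the singular values are comparable to
\begin{equation}\label{eq:sing}
\ep^{-1-\eta}\quad\text{and}\quad\ep^{\beta-1}.
\end{equation}
As $\ep\ls1$, the first of these is comparable to $|Df|$. The choice of $\eta$ means that $p(1+\eta)=2+\eta-\beta$, and therefore
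\[
|Df|^p\sim\ep^{-p(1+\eta)}=\ep^{-1-\eta}\,\ep^{\beta-1}\sim|J_f|.
\]
Here $|f|\sim1$ by \eqref{eq:far}, so \eqref{eq:goal} holds.

Suppose that $y>1$. By \eqref{eq:match}, we have $\partial_sX\sim1=\partial_yY$, $Y\gs1$ and $|Y-y|\le1$. By \eqref{eq:far}, both singular values are comparable to $m\sim e^{\pi y/2}\sim|f|^2$, which again gives \eqref{eq:goal}. It also shows that $1/f$ and its inverse have bounded derivatives in punctured neighborhoods of $0$. Hence $f$ is bilipschitz near $0$ in the chordal metric. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:char}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\tO\subset\C$ be bounded and satisfy \eqref{eq:sub} in the Euclidean metric. Let $\Delta=\diam\Gamma$, and let $w_0\in\tO$ be at maximal distance from $\Gamma$. Conjugation by a similarity preserves $C_0$ and the singular values of a map. So Theorem~\ref{thm:norm} and \eqref{eq:inradius} give a map $f$ with
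\begin{equation}\label{eq:euclid}
\frac{|Df|^p}{|J_f|}\sim\Bigl(\frac{\Delta^2}{|f-w_0|^2}\Bigr)^{2-p}\ls1
\end{equation}
almost everywhere in $\tO$. Thus $K=K(p,C_0)$. We extend $f$ to $\Omega$ by $f^{-1}$. The result is a homeomorphism of $\widehat\C$ which is locally bilipschitz off $\Gamma$.

In the chordal setting, rotate the sphere so that $\infty$ is the center of a largest disk in $\Omega$, and let the constants depend also on the radius of this disk. The two metrics are comparable on $\tO\cup\Gamma$, so the first part applies. Passing to the chordal metric multiplies the quotient in \eqref{eq:euclid} at $w\in\tO$ by
\[
\Bigl(\frac{1+|f(w)|^2}{1+|w|^2}\Bigr)^{2-p}\sim\bigl(1+|f(w)-w_0|^2\bigr)^{2-p}.
\]
The chordal quotient is therefore comparable to $(\Delta^2|f-w_0|^{-2}+\Delta^2)^{2-p}$. It lies between constant multiples of $\Delta^{4-2p}$ and of $1$, which gives \eqref{eq:pm} and its reverse.

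In both settings $f$ belongs to $W^{1,p}(\tO)$ as a map into the sphere. Indeed, in the chordal metric the integral of $|J_f|$ over $\tO$ is the spherical area of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Theorem~\ref{thm:main} shows that (2) implies (1).

Assume (1), and let $f\colon\tO\to\Omega$ be the $p$-morphism. We use a theorem of Hencl and Koskela \cite[Theorem 1.2]{HK}: if a planar homeomorphism is in $W^{1,1}_{\mathrm{loc}}$ and its differential vanishes almost everywhere on the zero set of its Jacobian, then its inverse has the same two properties. By the area formula, at almost every point where $J_{f^{-1}}\ne0$, the matrix $Df^{-1}$ is the inverse of a matrix satisfying \eqref{eq:pm}. For singular values $\lambda_1\ge\lambda_2>0$, condition \eqref{eq:pm} reads $\lambda_1^{p-1}\le K\lambda_2$, or equivalently $\lambda_2^{1-q}\le K^{q-1}\lambda_1^{-1}$. Hence
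\begin{equation}\label{eq:inverse}
|Df^{-1}|^q\le K^{q-1}|J_{f^{-1}}|\qquad\text{almost everywhere in }\Omega.
\end{equation}
Since $q>2$, this also bounds $|Df^{-1}|$, and (3) follows.

Assume (3), and let $f$ now be the $q$-reflection. We use the slicing argument of Buckley and Koskela \cite{BK}, with constants that may depend on $p$, $f$ and $\Gamma$. After a rotation, $\tO\subset B(0,R)$ for some $R$, and we may use the Euclidean metric in $B=B(0,5R)$. Define $G\colon B\to\tO\cup\Gamma$ to be $f$ on $B\cap\Omega$ and the identity elsewhere. In $B\cap\Omega$ we have $|DG|^q\ls|J_G|$, and so $|DG|\ls1$. Splitting a segment at its first and last points in $\tO\cup\Gamma$, as in \cite{KPZ}, we see that $G$ is Lipschitz. By the area formula, every Borel function $\rho\ge0$ satisfies
\begin{equation}\label{eq:fold}
\int_B\rho(G)^q|DG|^q\,dA\ls\int_\C\rho^q\,dA.
\end{equation}

Let $w_1,w_2\in\tO$ and $\ell=|w_1-w_2|>0$. Choose $\Psi$ so that $w_1=\Psi(0)$ and $w_2=\psi(iy)$ for some $y>0$; Section~\ref{sec:conf} applies to this choice. If $y>1/2$, Koebe's theorems show that the hyperbolic geodesic from $w_1$ to $w_2$ has length $\ls\ell$ and distance $\gs\ell$ from $\Gamma$. Then $d_\alpha(w_1,w_2)\ls\ell^\alpha$. Otherwise $2^{-n-2}<y\le2^{-n-1}$ for some $n\ge0$, and the same geodesic gives
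\[
d_\alpha(w_1,w_2)\ls A:=\sum_{k=0}^n\delta_k^\alpha,\qquad\text{where }\delta_k=\delta_\psi(i2^{-k}).
\]

A rectifiable curve $\gamma$ from $w_2$ to $w_1$ in $\tO\cup\Gamma$ has non-overlapping subcurves which are images under $\psi$ of curves from $S(0,2^{-k-1})$ to $S(0,2^{-k})$, $0\le k\le n$. By Lemma~\ref{lem:annulus}, the $k$th subcurve comes within $C\delta_k$ of $\psi(i2^{-k})$ and has diameter $\gs\delta_k$. So it has length $\gs\delta_k$ inside $B_k=B(\psi(i2^{-k}),(C+1)\delta_k)$. Since $(\alpha-1)q=-p$, the function $\rho=\max_k\delta_k^{\alpha-1}\chi_{B_k}$ satisfies
\[
\int_\gamma\rho\,|dw|\gs A,\qquad\int_\C\rho^q\,dA\ls A.
\]
Consider the two-segment paths from $w_2$ to $w_1$ whose vertex lies on the perpendicular bisector, within distance $\ell$ of the midpoint. We apply the first estimate to their images under $G$ and average over the vertex. Polar coordinates, H\"older's inequality and \eqref{eq:fold} give
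\[
A\ls\sum_{j=1}^2\int_{B(w_j,2\ell)}\frac{\rho(G(w))\,|DG(w)|}{|w-w_j|}\,dA(w)\ls\ell^{\alpha/p}A^{1/q}.
\]
Thus $A\ls\ell^\alpha$, which proves (2).
\end{proof}

\begin{rem}\label{rem:constants}
By \eqref{eq:inverse}, a $p$-reflection with chordal constant $K$ satisfies $|Df^{-1}|\le K^{1/(2-p)}$ in $\Omega$. So the area of $\tO$ is at most $K^{2/(2-p)}$ times that of $\Omega$. If $\Omega$ is a disk whose radius tends to $0$, then $C_0$ stays bounded while $K\to\infty$. Thus the chordal constant has to depend on the size of $\Omega$.
\end{rem}

\begin{rem}\label{rem:p=1}
Suppose that $\tO$ is only quasiconvex, that is, \eqref{eq:sub} holds with $\alpha=1$. Then \eqref{eq:chain} gives Lemma~\ref{lem:ray} with $\beta=1$ directly, and the proof of Lemma~\ref{lem:john} is unchanged. Let the constants depend also on $\dist(0,\Gamma)$, in place of \eqref{eq:inradius}, and take $\eta=1$. The construction then goes through as written, and the quantities in \eqref{eq:sing} become $\ep^{-2}$ and $1$. Hence there is a reflection from $\tO$ to $\Omega$ satisfying \eqref{eq:pm} with $p=1$.
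\end{rem}

\end{document}
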